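\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bL}{\bar{\mathcal{L}}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Gal}{\operatorname{Gal}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

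\begin{document}

\title[Ramification via logarithmic derivatives]
{Galois groups of period $p$ and nilpotent class $<p$ via logarithmic derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a finite extension of $\Q_p$, $p>2$, which contains a primitive
$p$-th root of unity. Abrashkin described the largest quotient of period $p$
and nilpotent class $<p$ of the absolute Galois group of $K$, together with
its ramification filtration and its Demushkin relation. We give a short proof
of this description. It rests on two facts. In characteristic $p$, the largest
ramification number of a nilpotent Artin-Schreier extension in normal form is
the order of the pole of a logarithmic derivative. In mixed characteristic, the
Galois action on the Artin-Schreier solution is governed by a single solution of
a linear equation. The first fact also gives a short proof of Abrashkin's
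formula for the generators of the ramification ideals in characteristic $p$.
\end{abstract}
\maketitle

\section*{Introduction}

Fix an odd prime $p$. We write $C_s$ for the $s$-th term of the closed lower
central series of a profinite group or Lie algebra. For a profinite Lie
$\F_p$-algebra $\fl$ and an $\F_p$-algebra $A$, put $\fl_A=\fl\hat\otimes A$.
The Frobenius $\sigma$, and all automorphisms and derivations of $A$, act on
$\fl_A$ through $A$. If $C_p(\fl)=0$, the Campbell-Hausdorff law $\circ$ turns
$\fl$ into a group $G(\fl)$. By Lazard \cite{La}, every pro-$p$-group of period
$p$ and class $<p$ arises in this way, and homomorphisms, normal subgroups and
their cosets correspond to homomorphisms, ideals and their cosets. Our
conventions are
\[
(\ad x)y=[y,x],\qquad y^x=(-x)\circ y\circ x=\sum_{0\le i<p}(\ad x)^iy/i!\,.
\]

Let $K/\Q_p$ be a finite extension with ramification index $e_K$, residue field
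$k\simeq\F_{p^{N_0}}$ and absolute Galois group $\Gamma_K$. Assume that $K$
contains a primitive $p$-th root of unity $\zeta_1$, so that
$e^*=pe_K/(p-1)$ is an integer divisible by $p$. Define the Lie algebra $L$ and
its ideals $L^{(v)}$ by
\[
\Gamma_{<p}:=\Gamma_K/\Gamma_K^pC_p(\Gamma_K)=G(L),\qquad
\Gamma_{<p}^{(v)}=G(L^{(v)}),
\]
where $\Gamma_{<p}^{(v)}$, $v>0$, are the ramification subgroups in the upper
numbering. (The inertia subgroup is $\Gamma^{(1)}_{<p}$.)

The analogous ideals for a local field of characteristic $p$ were found by
Abrashkin in \cite{Ab1,Ab2,Ab3}. In \cite{Ab4} he used those results to
describe $L$ and all $L^{(v)}$. The hardest point of \cite{Ab4} is to recognize
which lifts of a certain automorphism of order $p$ lie in $L^{(e^*)}$. The proof
there needs auxiliary field extensions depending on several parameters, and an
estimate in an enveloping algebra taken from \cite{Ab3}. Later the
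characteristic $p$ theorem was reproved by deformations \cite{Ab5}, again with
auxiliary fields. In \cite{Ab6} both results were restated in terms of a
connection, the criterion for lifts being quoted from \cite{Ab4}.

Here we prove the main theorems of \cite{Ab4}, and the characteristic $p$
theorem behind them, without these tools.

\subsection{Main steps}\label{S0.1}\

a) {\it The setting.} Choose a uniformizer $\pi_0$ of $K$ and elements $\pi_n$
with $\pi_n^p=\pi_{n-1}$. Put $K_n=K(\pi_n)$ and $\widetilde K=\bigcup K_n$.
The field of norms identifies $\Gamma_{\widetilde K}$ with the absolute Galois
group $\cG$ of $\cK=k((t))$. Let $\Z^0(p)$ consist of $0$ and the positive
integers prime to $p$, and fix $\alpha_0\in k$ of trace $1$ over $\F_p$. Let
$\cL_k$ be the free profinite Lie $k$-algebra of class $<p$ on $D_0$ and the
$D_{an}$, where $0\ne a\in\Z^0(p)$ and $n\in\Z/N_0$. Let $\cL$ be its
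$\F_p$-form given by $\sigma D_{an}=D_{a,n+1}$, $\sigma D_0=D_0$. Put
\[
D_{0n}=\sigma^n(\alpha_0)D_0,\qquad e=\sum_{a\in\Z^0(p)}t^{-a}D_{a0}.
\]
By nilpotent Artin-Schreier theory \cite{Ab1,Ab2}, there is
$f\in\cL_{\cK_{sep}}$ with $\sigma f=e\circ f$, and
$\eta(g)=(-f)\circ g(f)$ induces an isomorphism
$\cG/\cG^pC_p(\cG)\simeq G(\cL)$. We fix $f$ and put
$\cL^{(v)}=\eta(\cG^{(v)})$.

\medskip
b) {\it Ramification numbers as poles.} Let $\partial=t\,d/dt$. We show that
in a finite ramified quotient of $\cL$, the largest upper ramification number
is the order of the pole of the logarithmic derivative of $f$ with respect to
$\partial$. The proof expands $f$ on a disc. It also shows that automorphisms
which lie deep enough in the ramification filtration move $f$ only by an
element of positive valuation.

\medskip
c) {\it The action of $\Gamma_K$ on $f$.} From a solution of a linear equation
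we build a Lie algebra $\fL$ and an element $\xi\in\fL_{\cK}$ such that
\[
g(f)\equiv (m\xi)\circ f\circ\rho(g)\qquad\text{if }g(\pi_1)=\zeta_1^m\pi_1 .
\]
This congruence defines an epimorphism $\rho:\Gamma_K\to G(\fL)$. A count of
generators and relations shows that $\fL=L$.

\medskip
d) {\it Good lifts.} By b) and c), $\xi^f$ has positive valuation modulo
$L^{(e^*)}$. The linear equation is then solved by a geometric series, and the
constant term of this series gives the criterion.

\subsection{Main results}\label{S0.2}

The following statements are due to Abrashkin \cite{Ab4}, and we keep his
numbering.

Put $\wt(D_{an})=[a/e^*]+1$ and $\wt(D_0)=1$. Let $\cL(s)$ be the closed ideal
such that $\cL(s)_k$ is spanned by the Lie monomials of total weight $\ge s$.
Put $\bL=\cL/\cL(p)$, a finite Lie algebra, and denote by $\bL(s)$ and
$\bL^{(v)}$ the images of $\cL(s)$ and $\cL^{(v)}$. Let $\tau_0$ be the
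automorphism $\pi_1\mapsto\zeta_1\pi_1$ of $K_1/K$.

\begin{Thm}\label{T1}
The inclusion $\cG\subset\Gamma_K$ induces an exact sequence
\[
0\to\bL\to L\to\F_p\tau_0\to0,
\]
and $C_s(L)=\bL(s)$ for $2\le s\le p$.
\end{Thm}

A {\it lift} is an element $\tau\in L$ which maps to $\tau_0$. It is {\it good}
if $\tau\in L^{(e^*)}$. Let $E$ be the Artin-Hasse exponential, and choose
$\omega\in tk[[t]]$ with $E(\omega(\pi_0))\equiv\zeta_1\bmod p$. Then
$\omega^p=\sum_{j\ge0}A_jt^{e^*+pj}$ with $A_0\ne0$. Consider the equation
\begin{align}\label{E0.1}
\sigma c_1-c_1+\sum_{a}t^{-a}V_{a0}=
&-\sum_{s\ge1}\frac{\omega^p}{s!}\,t^{-(a_1+\dots+a_s)}
[\dots[a_1D_{a_10},D_{a_20}],\dots,D_{a_s0}]\\
&-\sum_{s\ge2}\frac1{s!}\,t^{-(a_1+\dots+a_s)}
[\dots[V_{a_10},D_{a_20}],\dots,D_{a_s0}]\notag\\
&-\sum_{s\ge1}\frac1{s!}\,t^{-(a_1+\dots+a_s)}
[\dots[\sigma c_1,D_{a_10}],\dots,D_{a_s0}].\notag
\end{align}
Here $s<p$, and $a$ and all $a_i$ run over $\Z^0(p)$. The unknowns are
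$c_1\in\bL_{\cK}$ and $V_{a0}\in\bL_k$, almost all zero, with
$V_{00}=\alpha_0V_0$ and $V_0\in\bL$.

\begin{Thm}\label{T2}
The lifts $\tau$ are in bijection with the solutions of \eqref{E0.1}. The
solution attached to $\tau$ has $V_{a0}=[D_{a0},\tau]$, and its component $c_1$
describes the action of $\tau$ on $f$ as in Subsection \ref{S3.4}.
\end{Thm}

For $\gamma\in\Q$ and $N\ge0$ put
\[
\cF^0_{\gamma,-N}=\sum\frac{a_1}{m_0!\cdots m_N!}\,
[\dots[D_{a_1n_1},D_{a_2n_2}],\dots,D_{a_sn_s}].
\]
The sum is over $1\le s<p$, $a_i\in\Z^0(p)$ and
$0=n_1\ge\dots\ge n_s\ge-N$ with $\sum a_ip^{n_i}=\gamma$, and $m_j$ is the
number of $i$ with $n_i=-j$. Let $\widetilde N(v)$ be such that, for each
$N\ge\widetilde N(v)$, $\cL^{(v)}$ is the smallest closed ideal whose extension
to $k$ contains all $\cF^0_{\gamma,-N}$ with $\gamma\ge v$. Its existence is the
main theorem of \cite{Ab1}, and is reproved in Corollary \ref{C2.3}. Put
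\[
\Omega_i=\sum_{j\ge0}A_j\cF^0_{e^*+pj,-i}\in\bL_k,
\]
and write $y(0)$ for the constant term of a Laurent series $y$.

\begin{Thm}\label{T3}
A lift is good if and only if
\[
c_1(0)\equiv\sum_{0\le i<\widetilde N(e^*)}\sigma^i\Omega_i
\mod\bL_k^{(e^*)}.
\]
\end{Thm}

\begin{Thm}\label{T4}
{\rm a)} If $v>e^*$, then $L^{(v)}=\bL^{(v^*)}$, where $v^*=e^*+p(v-e^*)$.

{\rm b)} If $v\le e^*$ and $\tau$ is a good lift, then
$L^{(v)}=\bL^{(v)}+\F_p\tau$.
\end{Thm}

\begin{Thm}\label{T5}
For $2\le s<p$, the largest upper ramification number of the maximal Galois
extension of $K$ of period $p$ and class $\le s$ is $e_K(1+s/(p-1))-1/p$.
\end{Thm}

Let $\delta^+$ be the least positive number of the form
$e^*+pj-\sum_{i=1}^sa_ip^{n_i}$, where $j\ge0$, $0=n_1\ge\dots\ge n_s$,
$a_i\in\Z^0(p)$ and $\sum\wt(D_{a_i0})<p$. (It exists by the last paragraph of
Subsection \ref{S1.3}.) Fix $N^0\ge0$ with $p^{N^0+1}\delta^+\ge(p-1)e^*$. Put
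$E_0(X)=\sum_{1\le i<p}X^{i-1}/i!$, and define operators on $\bL_k$ by
$F_0=E_0(\ad D_{00})$ and $G_0y=y^{D_{00}}$. Consider the equation
\begin{equation}\label{E0.2}
(G_0\sigma-\mathrm{id})c^0+F_0(\alpha_0V_0)=-G_0\sigma^{N^0+1}\Omega_{N^0},
\qquad c^0\in\bL_k,\quad V_0\in\bL .
\end{equation}

\begin{Thm}\label{T6}
{\rm a)} The formulas $c^0=c_1(0)-\sum_{0\le i\le N^0}\sigma^i\Omega_i$ and
$V_0=[D_0,\tau]$ give a bijection from the lifts $\tau$ to the solutions of
\eqref{E0.2}.

{\rm b)} Among Lie algebras of class $<p$, the algebra $L$ is presented by
$[K:\Q_p]+2$ generators and the single (Demushkin) relation $[D_0,\tau]=V_0$.
Over $k$, the generators are $\tau$, $D_0$ and the $D_{an}$ with $0<a<e^*$.

{\rm c)} The lift $\tau$ is good if and only if $c^0\in\bL_k^{(e^*)}$.
\end{Thm}

\begin{Cor}\label{C7}
{\rm a)} Every lift satisfies
$[D_0,\tau]+\sum_{0\le n<N_0}\sigma^n\Omega_{N^0}\in[\bL,D_0]$.

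{\rm b)} If $k=\F_p$, some good lift satisfies
$[D_0,\tau]+F_0^{-1}(\Omega_{N^0})=0$.
\end{Cor}

Equation \eqref{E0.2} is the one in \cite[Proposition 5.4]{Ab4}; the factor
$\alpha_0$ is omitted in the introduction of that paper. The hypothesis
$N^0\ge\widetilde N(e^*)$, made there in Theorem \ref{T6}c), turns out to be
unnecessary.

\subsection{Concluding remarks}\label{S0.3}

Besides the isomorphism $\eta$, which defines the objects in the statements, we
use only Lazard's correspondence, the facts on Herbrand functions and the field
of norms recalled in Subsection \ref{S1.4}, the order of $K^*/K^{*p}$, and the
non-degeneracy of the Hilbert symbol. No ramification result of
\cite{Ab1}--\cite{Ab6} is assumed. The intermediate groups $\cG_h$ of
\cite{Ab4} and the formal group action used to linearize them are not needed.

Several ideas are borrowed. The weight filtration, the lattices attached to
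it, the approximation of $\tau_0$ by $\exp(\omega^p\partial)$ and equation
\eqref{E0.1} come from \cite{Ab4}. The reading of the $\cF^0_{\gamma,-N}$ as
coefficients of a connection form is in \cite{Ab6}. Measuring ramification by
the splitting of a covering over a disc is the point of view of Deligne
\cite{De} and of Abbes and Saito \cite{AS}. Imai \cite{Im} computed
ramification numbers by means of differentials for a special family of groups.
The element $\xi$ is analogous to the monodromy operator of a
$(\varphi,\tau)$-module, cf.\ \cite{Ca}. What we add is the direct proof of
Theorem \ref{T2.1}, the closed formula of Proposition \ref{P3.2}, and the
deduction of the theorems from these two statements.

Section \ref{S1} collects preliminaries, and Section \ref{S2} treats
characteristic $p$. Theorems \ref{T1} and \ref{T2} are proved in Section
\ref{S3}, Theorems \ref{T3}--\ref{T5} in Section \ref{S4}, and Theorem \ref{T6}
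and its corollary in Section \ref{S5}.

\section{Preliminaries}\label{S1}

Let $R_0$ be the completed algebraic closure of $\cK$, with valuation $\nu$
normalized by $\nu(t)=1$, valuation ring $R$, maximal ideal $\m$ and residue
field $\bar k$. In this section $\fl$ is a finite Lie $\F_p$-algebra of class
$<p$. For $y\in\fl_{R_0}$, let $\nu(y)$ be the least valuation of a coordinate
of $y$ in a basis of $\fl$. Elements of $\cL_{R_0}$ and their images in
quotients are denoted by the same letters.

\subsection{Logarithmic derivatives}\label{S1.1}

For a derivation $d$ of a commutative $\F_p$-algebra $A$ and $y\in\fl_A$, put
$\ell_d(y)=E_0(\ad y)(dy)$. If $\epsilon^2=0$, then
$y+\epsilon\,dy=y\circ(\epsilon\,\ell_d(y))$, cf.\ \cite[Ch.~II, \S6.5]{Bou}.
Consequently
\begin{equation}\label{E1.1}
\ell_d(x\circ y)=\ell_d(x)^y+\ell_d(y).
\end{equation}

\begin{Lem}\label{L1.1}
Let $y=\sum_{n\ge1}y_nU^n\in\fl_{A[[U]]}$ and
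$\ell_{d/dU}(y)=\sum_{j\ge0}b_jU^j$. Then $y_1=b_0$. For $2\le n<p$, $y_n$ is an
$\F_p$-linear combination of Lie monomials in $b_{j_1},\dots,b_{j_s}$, where
$\sum(j_i+1)=n$ and some $j_i\ge1$.
\end{Lem}

\begin{proof}
The difference $b_{n-1}-ny_n$ is a combination of Lie monomials in
$y_1,\dots,y_{n-1}$ whose indices add up to $n$. Use induction on $n$, and note
that a monomial of degree $\ge2$ in $b_0$ alone vanishes.
\end{proof}

\subsection{Lattices}\label{S1.2}

Let $\cK^0=\F_p\alpha_0\oplus\bigoplus_{0\ne a\in\Z^0(p)}kt^{-a}$. Then
$\cK=\cK^0\oplus(\sigma-\mathrm{id})\cK$. Suppose that either $y\in R_0$ and
$z=0$, or $y\in\cK$ and $z\in\cK^0$. Then for $\mu\ge0$,
\begin{equation}\label{E1.2}
\nu(y^p-y+z)\ge-\mu\quad\Longrightarrow\quad\nu(y),\ \nu(y^p),\ \nu(z)\ge-\mu .
\end{equation}
Indeed, if $\nu(y)<0$ then $\nu(y^p-y)=p\nu(y)$, and this differs from $\nu(z)$.

Let $\fl=\fl(1)\supset\dots\supset\fl(p)=0$ be a filtration with
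$[\fl(i),\fl(j)]\subset\fl(i+j)$. Choose a basis adapted to it, and say that a
basis vector in $\fl(s)\setminus\fl(s+1)$ has level $s$. For $\lambda>0$, let
$\cN(\lambda)$ consist of the elements of $\fl_{R_0}$ whose coordinates of level
$s$ have valuation $\ge-s\lambda$, for all $s$. This is a Lie $R$-algebra, and
$\sigma\cN(\lambda)=\cN(p\lambda)$. The algebras
$\cN_s=\cN(\lambda)+\fl(s)_{R_0}$ decrease from $\cN_1=\fl_{R_0}$ to
$\cN_p=\cN(\lambda)$. They are stable under $\sigma^{-1}$, and
$[\cN_s,\cN_s]\subset\cN_{s+1}$.

\begin{Lem}\label{L1.2}
If $\sigma y=x\circ y$ and $x\in\cN_s$, then $y,\sigma y\in\cN_s$.
\end{Lem}

\begin{proof}
If $y\in\cN_j$ with $j<s$, then $\sigma y-y\in\cN_{j+1}$. Applying \eqref{E1.2}
to the coordinates gives $y,\sigma y\in\cN_{j+1}$.
\end{proof}

\subsection{The series $\Phi_N$}\label{S1.3}

Let $\fl$ be a finite quotient of $\cL$, and put
$\Phi_N=\sum_\gamma\cF^0_{\gamma,-N}t^{-\gamma}\in\fl_{R_0}$. Expanding the
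right-hand sides, we see that the definition of $\cF^0_{\gamma,-N}$ amounts to
\begin{equation}\label{E1.3}
\Phi_0=-\ell_\partial(e),\qquad\Phi_N=(\Phi_{N-1})^{\sigma^{-N}e}.
\end{equation}
Extend $\partial$ to $\cK_{sep}$ and put $B=\ell_\partial(f)$. Since $\partial$
kills $\sigma f=e\circ f$, formula \eqref{E1.1} gives $B=\Phi_0^f$. Since
$\sigma^{1-N}f=\sigma^{-N}e\circ\sigma^{-N}f$, we get
\begin{equation}\label{E1.4}
B=(\Phi_N)^{\sigma^{-N}f}\qquad\text{for all }N\ge0 .
\end{equation}

Only finitely many $D_{an}$ are non-zero in $\fl$. So all exponents $\gamma$
which occur in the $\Phi_N$ are sums of fewer than $p$ numbers $ap^{-n}$, with
$a$ in a fixed finite set and $n\ge0$. Every sequence of such numbers $ap^{-n}$
has a non-increasing subsequence, and the same then holds for the sums. Hence
{\it these sums contain no infinite strictly increasing sequence}.

\subsection{The field of norms}\label{S1.4}

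We recall the Herbrand function of a totally ramified separable extension $M/F$
of local fields, not necessarily Galois \cite[Appendice]{De}. If $\varpi$ is a
uniformizer of $M$ with conjugates $\varpi_i$, and $v_M(\varpi)=1$, then
\begin{equation}\label{E1.5}
\varphi_{M/F}(y)=[M:F]^{-1}\sum_i\min\{y,\,v_M(\varpi_i/\varpi-1)\}.
\end{equation}
These functions are transitive in towers. For $y>0$, every
$g\in\Gamma_F^{(\varphi_{M/F}(y))}$ satisfies $v_M(g\varpi/\varpi-1)\ge y$.

The Kummer extension $K_{n+1}/K_n$ has ramification number $p^ne^*$. Hence
$\varphi_{K_n/K}(v)$ does not depend on $n$ for large $n$. Its limit
$\varphi(v)$ equals $v$ for $v\le e^*$, and $e^*+(v-e^*)/p$ for
$e^*\le v\le pe^*$.

We use two results of Wintenberger \cite[\S4.3 and \S3.3]{Wi}. First, $R$ is
identified with $\varprojlim O_{\mathbb C_p}/p$ so that $t=(\pi_n)_n$, and the
resulting action of $\Gamma_K$ on $R_0$ identifies $\Gamma_{\widetilde K}$ with
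$\cG$. Second,
\begin{equation}\label{E1.6}
\cG^{(v)}=\Gamma_{\widetilde K}\cap\Gamma_K^{(\varphi(v))}.
\end{equation}
The $n$-th projection $\pr_n:R\to O_{\mathbb C_p}/p$ is $\Gamma_K$-equivariant
and has kernel $t^{p^ne_K}R$. It maps $k[[t]]$ to $O_{K_n}/p$, and it preserves
valuations $<p^ne_K$ if $\pi_n$ is given valuation $1$.

The next lemma is a variant of \cite[\S3.3]{Wi}. We prove it because
$\widetilde K/K$ is not Galois.

\begin{Lem}\label{L1.3}
Let $\cE/\cK$ be a finite Galois extension with uniformizer $\pi$. Let $y>0$
and $v=\varphi_{\cE/\cK}(y)$. Then $v_{\cE}(g\pi/\pi-1)\ge y$ for all
$g\in\Gamma_K^{(\varphi(v))}$.
\end{Lem}

\begin{proof}
After an unramified extension of $K$ we may assume that $\cE/\cK$ is totally
ramified. Let $P$ be the Eisenstein polynomial of $\pi$. Lift $\pr_n(P)$ to an
Eisenstein polynomial $P_n$ over $K_n$. By Hensel's lemma, for large $n$ the
roots of $P_n$ agree with the projections of the roots of $P$ up to valuation
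$p^ne_K-\nu(P'(\pi))$, and this bound tends to infinity. Let $\varpi$ be the
root corresponding to $\pi$, and let $M=K_n(\varpi)$. For large $n$,
\eqref{E1.5} gives $\varphi_{M/K_n}=\varphi_{\cE/\cK}$, and so
$\varphi_{M/K}(y)=\varphi(v)$. Thus $v_M(g\varpi/\varpi-1)\ge y$. For large $n$
this inequality passes to $\pi$, since $\pr_n$ is equivariant.
\end{proof}

\section{Ramification in characteristic $p$}\label{S2}

\subsection{The pole of the logarithmic derivative}\label{S2.1}

Let $\fl$ be a finite quotient of $\cL$, and let $\cE/\cK$ be the corresponding
Galois extension, so that $f,B\in\fl_{\cE}$. If $\cE/\cK$ is unramified, then
$\fl$ is abelian and $e=D_{00}$, whence $B=0$ and $f\in\fl_{\bar k}$.

Suppose that $\cE/\cK$ is ramified. Let $H$ be its inertia group and $\pi$ a
uniformizer of $\cE$. Put $u_g=g\pi/\pi-1$ and
\[
r_0=\max_{1\ne g\in H}\nu(u_g),\qquad v_0=r_0+\sum_{1\ne g\in H}\nu(u_g).
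\]
All $\nu(u_g)$ are positive because $H$ is a $p$-group. The largest lower
ramification number of $\cE/\cK$ is $|H|r_0$, and by \eqref{E1.5} the largest
upper one is $v_0$.

\begin{Thm}\label{T2.1}
{\rm a)} $\nu(B)=-v_0$.

{\rm b)} Let $g$ be a continuous automorphism of $R_0$ which is trivial on
$\bar k$ and satisfies $\nu(g\pi/\pi-1)>r_0$. Then
$(-f)\circ g(f)\in\fl_{\m}$.
\end{Thm}

The special form of $e$ enters only through the following lemma. Its lattice is
taken with respect to the filtration $C_s(\fl)$.

\begin{Lem}\label{L2.2}
Let $v>0$. Suppose that $\nu(B)\ge-v$, or that $\nu(\Phi_N)\ge-v$ for some $N$.
Then $e,f\in\cN(v)$. In particular, $D_{an}=0$ in $\fl$ for $a>(p-1)v$.
\end{Lem}

\begin{proof}
Suppose $e\in\cN_s$. Then $\partial e\in\cN_s$, and $f\in\cN_s$ by Lemma
\ref{L1.2}. By \eqref{E1.3} and \eqref{E1.4},
$B\equiv\Phi_N\equiv-\partial e\bmod\cN_{s+1}$. The hypothesis therefore gives
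$\partial e\in\cN_{s+1}$. The non-zero exponents in $e$ are prime to $p$, so
$e\in\cN_{s+1}$. Conclude by induction and Lemma \ref{L1.2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2.1}]
{\it Step 1: the disc.} Write $a\in\cE$ as a Laurent series $a(\pi)$ over the
residue field of $\cE$, and put $\hat a=a(\pi(1+u))\in\cE[[u]]$. The map
$a\mapsto\hat a$ is a ring homomorphism, and the coefficients of $\hat a$ have
valuation $\ge\nu(a)$. For $r>0$ put
$\nu_r(\sum a_nu^n)=\inf_n(\nu(a_n)+nr)$.

Let $x=\hat t/t-1=x_1u+\cdots$. The series $t(X)-t\in O_{\cE}[[X]]$ has
Weierstrass degree $|H|$ and vanishes at the points $g\pi$, $g\in H$. So $x$ is
the product of $\prod_{g\in H}(u-u_g)$ and a unit of $O_{\cE}[[u]]$. It follows
that $\nu(x_1)=v_0-r_0$, and
\begin{equation}\label{E2.1}
\nu_r(x)=v_0-r_0+r\ \text{ if }r\ge r_0,\qquad
\nu_r(x-x_1u)>\nu_r(x)\ \text{ if }r>r_0 .
\end{equation}
Since $\partial=x_1^{-1}\pi\,d/d\pi$, we have
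\begin{equation}\label{E2.2}
\nu(\partial a)\ge\nu(a)-(v_0-r_0)\qquad(a\in\cE).
\end{equation}
Finally, $\cE[[u]]=\cE[[x]]$ and $(1+x)\,d\hat a/dx=\widehat{\partial a}$.
Indeed, the two sides are derivations which agree on $\cK$, and $\cE/\cK$ is
separable.

\medskip
{\it Step 2: a Frobenius equation.} Put $Y=(-f)\circ\hat f$. This series has no
constant term, and its coefficients in $u$ are bounded. Its value at
$u=g\pi/\pi-1$ is $(-f)\circ g(f)$, for $g\in H$ and for $g$ as in b). From
$\sigma f=e\circ f$ we get
\begin{equation}\label{E2.3}
Y=\Delta\circ\sigma Y,\qquad\text{where }\Delta=((-\hat e)\circ e)^f .
\end{equation}
Thus $Y=\Delta\circ\sigma\Delta\circ\sigma^2\Delta\circ\cdots$ in the $u$-adic
topology. In particular, $\nu_r(Y)\ge\nu_r(\Delta)$ whenever
$\nu_r(\Delta)\ge0$.

\medskip
{\it Step 3: the linear term of $\Delta$ dominates.} Put
\[
v=\max\{v_0,-\nu(B)\},\qquad r=r_0+v-v_0,
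\]
so that $\nu_r(x)=v$. We claim that
\begin{equation}\label{E2.4}
\nu_r(\Delta-xB)>0 .
\end{equation}
Write $\Delta=\sum_{n\ge1}\Delta_nx^n$. By Lemma \ref{L2.2}, $f$ and all
coefficients of $\hat e=\sum t^{-a}(1+x)^{-a}D_{a0}$ in $x$ lie in $\cN(v)$.
So $\Delta_n\in\cN(v)$, and $\nu(\Delta_n)\ge-(p-1)v$. Hence
$\nu_r(\Delta_nx^n)\ge v$ for $n\ge p$.

For $n<p$, $\Delta_n$ is also the coefficient of $x^n$ in $Y$, by \eqref{E2.3}.
Step 1 shows that $\ell_{d/dx}(Y)=\hat B/(1+x)$, and that for $j<p$ the
coefficient of $x^j$ in this series is
\[
b_j=(\partial-1)\cdots(\partial-j)B/j!\,.
\]
We have $\nu(b_0)\ge-v$, and \eqref{E2.2} gives $\nu(b_j)>-(j+1)v$ for $j\ge1$.
By Lemma \ref{L1.1}, $\Delta_1=B$ and $\nu(\Delta_n)>-nv$ for $2\le n<p$. This
proves \eqref{E2.4}. It follows that $\nu_r(\Delta)\ge0$ and $\nu_r(Y)\ge0$.

\medskip
{\it Step 4: conclusion.} Suppose that $-\nu(B)<v_0$. Then $r=r_0$ and
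$\nu_{r_0}(\Delta)>0$, so $\nu_{r_0}(Y)>0$. Choose $g\in H$ with
$\nu(u_g)=r_0$. Then $Y(u_g)=\eta(g)$ is a non-zero element of $\fl$ of positive
valuation, which is absurd.

Suppose that $-\nu(B)>v_0$. Then $r>r_0$. Substitute $u=\beta Z$, where
$\beta\in R$ has valuation $r$, and reduce modulo $\m$. The series $Y$ becomes a
polynomial $\bar Y\in\fl_{\bar k[Z]}$ without constant term. By \eqref{E2.1},
\eqref{E2.3} and \eqref{E2.4},
\[
\bar Y\circ(-\sigma\bar Y)=bZ,\qquad0\ne b\in\fl_{\bar k}.
\]
Let $s$ be maximal such that $\bar Y$ has coefficients in $C_s(\fl)_{\bar k}$.
Modulo $C_{s+1}$, the left-hand side is $\bar Y-\sigma\bar Y$, which has degree
$\ge p$. This is again absurd, and a) is proved.

Now $r=r_0$, so $\nu_{r_0}(Y)\ge0$. As $Y$ has no constant term, its values at
points with $\nu(u)>r_0$ lie in $\fl_{\m}$. This is b).
\end{proof}

\subsection{Generators of the ramification ideals}\label{S2.2}

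\begin{Cor}[Abrashkin \cite{Ab1}]\label{C2.3}
Let $v>0$. For every sufficiently large $N$, $\cL^{(v)}$ is the smallest closed
ideal whose extension to $k$ contains all $\cF^0_{\gamma,-N}$ with
$\gamma\ge v$.
\end{Cor}

\begin{proof}
By Theorem \ref{T2.1}, $\cL^{(v)}$ vanishes in a finite quotient $\fl$ if and
only if $\nu(B)>-v$. The listed elements vanish in $\fl_k$ if and only if
$\nu(\Phi_N)>-v$. By Lemma \ref{L2.2}, all $\fl$ satisfying one of these
conditions belong to a finite set of quotients which does not depend on $N$. So
it suffices to show, for a fixed $\fl$, that the two conditions agree for large
$N$.

If $B=0$, all $\Phi_N$ vanish. Otherwise \eqref{E1.4} gives
$\nu(\Phi_N)\to\nu(B)$, because $\nu(\sigma^{-N}f)\to0$. The numbers
$-\nu(\Phi_N)$ contain no strictly increasing sequence (Subsection \ref{S1.3}).
Therefore $-\nu(\Phi_N)\ge-\nu(B)$ for large $N$. These two facts give the
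assertion.
\end{proof}

\begin{Cor}\label{C2.4}
For $s\ge1$, we have $\cL^{(v)}\subset\cL(s+1)$ if and only if $v>se^*-1$.
\end{Cor}

\begin{proof}
A monomial of weight $\le s$ can occur in $\cF^0_{\gamma,-N}$ only if
$\gamma\le\sum a_i\le se^*-1$. For $\gamma=se^*-1$, the linear term
$-D_{\gamma0}$ occurs and has weight $s$.
\end{proof}

\begin{Cor}\label{C2.5}
Let $v>0$, let $\fl$ be a finite quotient of $\cL/\cL^{(v)}$, and let
$g\in\Gamma_K^{(\varphi(v))}$. Then $(-f)\circ g(f)\in\fl_{\m}$.
\end{Cor}

\begin{proof}
The element $g$ is trivial on $\bar k$, which settles the unramified case.
Otherwise $v>v_0$, so Lemma \ref{L1.3} gives $\nu(g\pi/\pi-1)>r_0$. Apply
Theorem \ref{T2.1}b).
\end{proof}

\section{Structure of $L$}\label{S3}

\subsection{The linear equation}\label{S3.1}

We work in $\bL$ with the weight filtration, and put $\cN=\cN(e^*)$. Each term
$t^{-a}D_{a0}$ of $e$ lies in $t\cN$. Put $Ty=(\sigma y)^e$ and
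$W=\sum t^{-a}V_{a0}\in\bL\otimes\cK^0$. Then \eqref{E0.1} reads
\begin{equation}\label{E3.1}
Tc_1-c_1+E_0(\ad e)W=-\omega^p\Phi_0 .
\end{equation}

\begin{Lem}\label{L3.1}
Equation \eqref{E3.1} has exactly $|\bL|$ solutions. For each of them,
$\sigma c_1\in t^{e^*}\cN$ and $V_{a0}\in\bL(\wt(D_{a0})+1)_k$. Moreover,
$V_0\in C_2(\bL)$ and
\begin{equation}\label{E3.2}
V_{a0}\equiv-a\sum_{j\ge0}A_jD_{a+e^*+pj,0}\mod C_2(\bL)_k .
\end{equation}
\end{Lem}

\begin{proof}
The left-hand side of \eqref{E3.1} is $\F_p$-linear in $(c_1,W)$ and respects
the filtration. On the $s$-th graded piece it is $\sigma c_1-c_1+W$, which is
surjective with kernel $\bL(s)/\bL(s+1)$. This gives the number of solutions.

Modulo $C_2$, the equation is
$\sigma c_1-c_1+W=-\sum_{a,j}aA_jt^{e^*+pj-a}D_{a0}$. All exponents on the right
are prime to $p$. Projecting to $\cK^0$ gives $V_0\in C_2(\bL)$ and
\eqref{E3.2}.

Put $\mathcal M_s=t^{e^*}\cN+\bL(s)_{R_0}$. The right-hand side of \eqref{E3.1}
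lies in $t^{e^*}\cN$, and $[\mathcal M_s,e]\subset\mathcal M_{s+1}$. So if
$\sigma c_1,W\in\mathcal M_s$, then $\sigma c_1-c_1+W\in\mathcal M_{s+1}$, and
\eqref{E1.2} gives $\sigma c_1,W\in\mathcal M_{s+1}$. By induction,
$\sigma c_1,W\in t^{e^*}\cN$. Hence, for $a>0$, a coordinate of $V_{a0}$ of
level $s$ vanishes unless $a\le(s-1)e^*$. Since $p\nmid a$, this inequality
forces $s>\wt(D_{a0})$.
\end{proof}

Fix a solution. The rule $D_{an}\mapsto\sigma^nV_{a0}$, $D_0\mapsto V_0$
defines a derivation of $\bL$ which raises weights. Let
$\fL=\bL\oplus\F_p\tau$ be the semidirect product in which $\ad\tau$ is this
derivation. Filter it by $\fL(1)=\fL$ and $\fL(s)=\bL(s)$ for $s\ge2$. This
filtration is as in Subsection \ref{S1.2}, so $\fL$ has class $<p$. From now on
$\cN=\cN(e^*)$ refers to $\fL$.

Put $\xi=c_1-\tau\in\fL_{\cK}$ and $\cD=\omega^p\partial$. Since $[e,\tau]=W$,
we have $T\tau-\tau=-E_0(\ad e)W$. So \eqref{E3.1} and Lemma \ref{L3.1} give
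\begin{equation}\label{E3.3}
T\xi-\xi=-\omega^p\Phi_0=\ell_{\cD}(e),\qquad\sigma\xi\in t^{e^*}\cN .
\end{equation}

\subsection{The action of $\Gamma_K$ on $f$}\label{S3.2}

Put
\[
\cN'=\sigma^{-1}\cN,\qquad I=\m\,t^{(p-1)e^*}\cN,\qquad J=\sigma^{-1}I .
\]
Then $I$ is an ideal of $\cN$, and $J$ is an ideal of $\cN'$. On coordinates of
level $s\le p-1$, they are given by $\nu>(p-1-s)e^*$ and $\nu>(p-1-s)e^*/p$
respectively. Thus both are stable under $\sigma$ and $\Gamma_K$, and
\[
I\subset J\subset\fL_{\m},\qquad t^{e^*}\cN'\subset J .
\]
By Lemma \ref{L1.2} and \eqref{E3.3}, $f,\xi\in\cN'$.

Define $m:\Gamma_K\to\F_p$ by $g(\pi_1)=\zeta_1^{m(g)}\pi_1$. Let
$\varepsilon=(1,\zeta_1,\zeta_2,\dots)\in R$ be a compatible system of $p$-power
roots of unity. Then $g(t)/t$ is a power of $\varepsilon$, with exponent in
$\Z_p$ congruent to $m(g)$. Also
$\pr_1(E(\omega^p))=\pr_0(E(\omega))=\pr_1(\varepsilon)$, so
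$\varepsilon\equiv E(\omega^p)\bmod t^{(p-1)e^*}R$. Hence for $a\in\Z$,
\begin{equation}\label{E3.4}
g(t^a)/t^a\equiv\sum_{0\le i<p}(a\,m(g)\,\omega^p)^i/i!\mod t^{(p-1)e^*}R .
\end{equation}

\begin{Prop}\label{P3.2}
For each $g\in\Gamma_K$ there is a unique $\rho(g)\in\fL$ such that
\begin{equation}\label{E3.5}
g(f)\equiv(m(g)\xi)\circ f\circ\rho(g)\mod J .
\end{equation}
The map $\rho:\Gamma_K\to G(\fL)$ is a continuous epimorphism. It extends
$\eta:\cG\to G(\bL)$, and $\rho(g)\in m(g)\tau+\bL$.
\end{Prop}

\begin{proof}
Write $m=m(g)$. We first prove that
\begin{equation}\label{E3.6}
(-e)\circ(-m\sigma\xi)\circ g(e)\equiv-m\xi\mod J .
\end{equation}
Let $\theta=\sum_{0\le i<p}U^i\cD^i/i!$, and put
\[
C(U)=(-e)\circ(-U\sigma\xi)\circ\theta(e)=\sum_{n\ge1}y_nU^n .
\]
We have $\cD^i(t^a)=(a\omega^p)^it^a$ and $t^{-a}D_{a0}\in t\cN$. So
\eqref{E3.4} gives $g(e)\equiv\theta(e)|_{U=m}\bmod I$, and the left-hand side
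of \eqref{E3.6} is congruent to $C(m)$ modulo $I$.

The three factors of $C(U)$ lie in the Lie algebra $\sum_nt^{ne^*}\cN U^n$.
Hence $y_n\in t^{ne^*}\cN\subset I$ for $n\ge p$. Modulo $U^{p-1}$, the map
$\theta$ is a ring homomorphism on $\cK$ which fixes $\sigma\cK$, and
$d\theta/dU\equiv\theta\cD$. So by \eqref{E1.1} and \eqref{E3.3},
\[
\ell_{d/dU}(C)\equiv\theta(-T\xi+\ell_{\cD}(e))=-\theta(\xi)\mod U^{p-1}.
\]
Now $\xi\in\cN'$, and $\cD^j\xi\in t^{e^*}\cN'\subset J$ for $j\ge1$. By Lemma
\ref{L1.1}, $y_1=-\xi$ and $y_n\in J$ for $2\le n<p$. This proves \eqref{E3.6}.

Put $z=(-f)\circ(-m\xi)\circ g(f)\in\cN'$. Then
\[
\sigma z=(-f)\circ(-e)\circ(-m\sigma\xi)\circ g(e)\circ g(f)\equiv z\mod J .
\]
The series $\sum_{i\ge0}\sigma^i(\sigma z-z)$ converges in $J$, and adding it
to $z$ gives a $\sigma$-invariant element $\rho(g)\in\fL$. This element
satisfies \eqref{E3.5}. It is unique because $\fL\cap J=0$. It is the reduction
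of $z$ modulo $\m$, so it depends continuously on $g$.

By \eqref{E3.4}, $g(\xi)-\xi\in t^{e^*}\cN'\subset J$. Applying $g'$ to
\eqref{E3.5} therefore gives
\[
g'g(f)\equiv(m(g)\xi)\circ(m(g')\xi)\circ f\circ\rho(g')\circ\rho(g)\mod J,
\]
so $\rho$ is a homomorphism. Clearly $\rho=\eta$ on $\cG$. Reducing
\eqref{E3.5} modulo $\bL_{R_0}$ gives $\rho(g)\in m(g)\tau+\bL$. These two
facts show that $\rho$ is surjective.
\end{proof}

\subsection{Generators and relations}\label{S3.3}

Here ``free'' means free among Lie algebras of class $<p$.

\begin{Lem}\label{L3.3}
We have $C_s(\fL)=\bL(s)$ for $2\le s\le p$. Moreover, $\fL=F/(\varrho)$, where
$F$ is free of rank $[K:\Q_p]+2$ and $\varrho\in C_2(F)$. Here $F_k$ is free on
$\tau$, $D_0$ and the $D_{an}$ with $0<a<e^*$, and $\varrho$ is the relation
$[D_0,\tau]=V_0$.
\end{Lem}

\begin{proof}
Let $F'$ be the $\F_p$-form of the free $k$-algebra on $\tau$, $D_0$ and the
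$D_{an}$ with $0<a<(p-1)e^*$. Lift each $V_{a0}$ to a combination
$\widetilde V_{a0}\in F'_k$ of monomials in the $D$'s of weight
$>\wt(D_{a0})$, and lift $V_0$ to $\widetilde V_0\in C_2(F')$. Put
\[
\varrho=[D_0,\tau]-\widetilde V_0,\qquad
\varrho_{an}=[D_{an},\tau]-\sigma^n\widetilde V_{a0}\quad(0<a<(p-2)e^*).
\]
By \eqref{E3.2}, the linear part of $\varrho_{an}$ is a non-zero multiple of
$D_{a+e^*,n}$ plus a combination of the $D_{bn}$ with $b>a+e^*$. So the
$\varrho_{an}$, together with $\tau$, $D_0$ and the $D_{an}$ with $0<a<e^*$,
form a basis modulo $C_2$. They are therefore free generators of $F'_k$. The
$\varrho_{an}$ are permuted by $\sigma$, so the quotient by them descends to a
free $\F_p$-algebra $F$, of rank $N_0e_K+2=[K:\Q_p]+2$.

We show by induction on $s$ that every generator of weight $\ge s$ lies in
$C_s(F)_k$. Assume this for all indices up to $s$, and let
$\wt(D_{an})\ge s$. Then $[D_{an},\tau]$ and all non-linear monomials of
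$\sigma^n\widetilde V_{a0}$ lie in $C_{s+1}(F)_k$. Hence so does the linear
part of $\varrho_{an}$. Descending induction on $a$ gives
$D_{a+e^*,n}\in C_{s+1}(F)_k$, as required.

Thus monomials of weight $\ge s$ lie in $C_s(F)_k$. Since $F$ maps onto $\fL$,
we get $\bL(s)\subset C_s(\fL)$, and the opposite inclusion is clear for
$s\ge2$. Taking $s=p$, we obtain a homomorphism $\bL\to F$. In $F/(\varrho)$,
the derivation $\ad\tau$ takes the prescribed values on all the $D$'s; for
$a>(p-2)e^*$ both values are zero. So we get a homomorphism
$\fL\to F/(\varrho)$, which is inverse to the natural one.
\end{proof}

\begin{Prop}\label{P3.4}
The map $\rho$ induces an isomorphism $L\simeq\fL$.
\end{Prop}

\begin{proof}
Both $L/C_2(L)$ and $\fL/C_2(\fL)$ have dimension
$[K:\Q_p]+2=\dim K^*/K^{*p}$. So the surjection $F\to\fL$ lifts to a surjection
$F\to L$. Its kernel $\mathfrak a$ is contained in $(\varrho)$.

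Suppose that $\mathfrak a\subset C_3(F)$. Then $L/C_3(L)$ is free of class $2$,
and every pair of characters $\Gamma_K\to\F_p$ lifts to the Heisenberg group
over $\F_p$. So all cup products on $H^1(\Gamma_K,\F_p)$ vanish. This
contradicts the non-degeneracy of the Hilbert symbol \cite[Ch.~XIV, \S2]{Se}.

Now $(\varrho)=\F_p\varrho+[(\varrho),F]$ and $[(\varrho),F]\subset C_3(F)$.
Since $\mathfrak a\not\subset C_3(F)$, we get
$(\varrho)=\mathfrak a+[(\varrho),F]$. By nilpotency, $\mathfrak a=(\varrho)$.
\end{proof}

We identify $L$ with $\fL$. Theorem \ref{T1} follows from Propositions
\ref{P3.2} and \ref{P3.4} and Lemma \ref{L3.3}.

\subsection{Lifts and solutions}\label{S3.4}

Keep $\xi$ fixed, and now let $\tau$ be an arbitrary lift. Put
\begin{equation}\label{E3.7}
c_1=\xi+\tau\in\bL_{\cK},\qquad V_{a0}=[D_{a0},\tau].
\end{equation}
The computation which gave \eqref{E3.3}, read backwards, shows that this is a
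solution of \eqref{E3.1}. Different lifts give different solutions, and there
are $|\bL|$ lifts. By Lemma \ref{L3.1} we obtain all solutions. This proves
Theorem \ref{T2}. It also shows that Lemma \ref{L3.3} applies to every lift,
which is Theorem \ref{T6}b).

To interpret $c_1$, let $\rho(g)=\tau$. By \eqref{E3.5},
\[
g^n(f)\equiv c(n)\circ f^{n\tau}\mod J,\qquad c(n)=(n\xi)\circ(n\tau).
\]
Here $c(n)$ is a polynomial in $n$ of degree $<p$, and $c_1$ is its linear
coefficient. This is how $c_1$ is defined in \cite[\S\S3.4--3.5]{Ab4}. Working
modulo $J$ loses nothing: the components $c_1$ of two distinct solutions differ
by a non-zero element of $\bL$, and $\bL\cap J=0$.

\section{Good lifts and the ramification filtration}\label{S4}

\subsection{The ideals $L^{(v)}$}\label{S4.1}

\begin{Prop}\label{P4.1}
For all $v>0$, $L^{(\varphi(v))}\cap\bL=\bL^{(v)}$.
\end{Prop}

\begin{proof}
The inclusion $\supset$ follows from \eqref{E1.6}. An element of the left-hand
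side is $\rho(g)$ for some $g\in\Gamma_K^{(\varphi(v))}$ with $m(g)=0$. By
\eqref{E3.5}, it is the reduction of $(-f)\circ g(f)$ modulo $\m$. By Corollary
\ref{C2.5}, this reduction vanishes in $\bL/\bL^{(v)}$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{T4} and \ref{T5}]
The ramification number of $K_1/K$ is $e^*$. So $L^{(v)}\subset\bL$ if and only
if $v>e^*$, and in particular good lifts exist. For $v\le e^*$ we have
$\varphi(v)=v$, and Proposition \ref{P4.1} gives Theorem \ref{T4}b).

For $v>e^*$ it gives $L^{(v)}=\bL^{(\varphi^{-1}(v))}$. If $v^*\le pe^*$, then
$\varphi^{-1}(v)=v^*$. Otherwise both numbers exceed $pe^*$, and both ideals
vanish by Corollary \ref{C2.4} with $s=p-1$. This proves Theorem \ref{T4}a).

Let $2\le s<p$. By Theorem \ref{T1} and Corollary \ref{C2.4},
$L^{(v)}\subset C_{s+1}(L)$ if and only if $v>e^*$ and $v^*>se^*-1$. This means
that $v$ exceeds
\[
e^*+((s-1)e^*-1)/p=e_K(1+s/(p-1))-1/p .\qedhere
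\]
\end{proof}

\subsection{The criterion}\label{S4.2}

Put $\Psi_i=T^i(\omega^p\Phi_0)\in\bL_{\cK}$. By \eqref{E1.3} and induction on
$i$,
\begin{equation}\label{E4.1}
\Psi_i=\sigma^i(\omega^p\Phi_i),\qquad\text{so that}\quad
\Psi_i(0)=\sigma^i\Omega_i .
\end{equation}
Iterating \eqref{E3.3} gives, for every $N\ge0$,
\begin{equation}\label{E4.2}
\xi=\sum_{0\le i<N}\Psi_i+T^N\xi .
\end{equation}

\begin{proof}[Proof of Theorem \ref{T3}]
We work in $\fl=L/L^{(e^*)}$, which equals $\bL/\bL^{(e^*)}$ by Theorem
\ref{T4}b). Choose $g\in\Gamma_K^{(e^*)}$ with $m(g)=1$. Then $\rho(g)=0$ in
$\fl$, so \eqref{E3.5} gives
\[
(-\xi^f)\circ((-f)\circ g(f))\in\fl_{\m}.
\]
The second factor lies in $\fl_{\m}$ by Corollary \ref{C2.5}. Hence
$\xi^f\in\fl_{\m}$.

For any $y$ we have $(Ty)^f=(\sigma y)^{\sigma f}=\sigma(y^f)$. Therefore
$(T^N\xi)^f=\sigma^N(\xi^f)$ tends to $0$, and so does $T^N\xi$. Take constant
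terms in \eqref{E4.2} for large $N$. As $\Omega_i$ vanishes in $\fl_k$ for
$i\ge\widetilde N(e^*)$, we get
$\xi(0)=\sum_{i<\widetilde N(e^*)}\sigma^i\Omega_i$ in $\fl_k$. By
\eqref{E3.7}, every lift $\tau$ then satisfies
\begin{equation}\label{E4.3}
c_1(0)-\sum_{0\le i<\widetilde N(e^*)}\sigma^i\Omega_i\equiv\tau
\mod L_k^{(e^*)}.
\end{equation}
The left-hand side lies in $\bL_k$. So it belongs to $\bL_k^{(e^*)}$ if and
only if $\tau$ is good.
\end{proof}

\section{The Demushkin relation}\label{S5}

For $z\in L_{\cK}$, let $z^+$ be the part of $z$ with positive exponents. The
element $e$ involves no positive powers of $t$, and its constant term is
$D_{00}$. Hence $(Tz)^+=(T(z^+))^+$, and
\begin{equation}\label{E5.1}
(Tz)(0)=G_0\sigma z(0)\qquad\text{if }\sigma z^+\in I,
\end{equation}
because then $T(z^+)\in I\subset L_{\m}$.

The positive exponents in $\omega^p\Phi_N$ are $\ge\delta^+$. So for
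$N\ge N^0$, those in $\sigma\Psi_N$ are $\ge(p-1)e^*$, and
$\sigma\Psi_N^+\in I$. By \eqref{E4.1} and \eqref{E5.1},
\begin{equation}\label{E5.2}
\sigma^{N+1}\Omega_{N+1}=(T\Psi_N)(0)=G_0\sigma^{N+1}\Omega_N\qquad(N\ge N^0).
\end{equation}
The operators $\sigma$ and $G_0$ are bijective and preserve $\bL_k^{(e^*)}$,
which contains $\Omega_N$ for large $N$. It follows that
\begin{equation}\label{E5.3}
\Omega_N\in\bL_k^{(e^*)}\qquad\text{for all }N\ge N^0 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{T6}]
Part b) was proved in Subsection \ref{S3.4}. For a), fix a lift and put
$y=c_1-\sum_{0\le i\le N^0}\Psi_i$. Then $y(0)=c^0$, and \eqref{E3.1} becomes
\begin{equation}\label{E5.4}
Ty-y+E_0(\ad e)W=-T\Psi_{N^0}.
\end{equation}
Taking positive parts gives $(T(y^+))^+-y^+\in I$.

We deduce that $y^+\in I$. Put $I_s=(I\cap L_{\cK})+\fL(s)_{\cK}$, and suppose
that $y^+\in I_s$. Then $T(y^+)\equiv\sigma y^+\bmod I_{s+1}$. As $I_{s+1}$ is
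stable under $z\mapsto z^+$, we get $\sigma y^+-y^+\in I_{s+1}$. Hence
$y^+=-\sum_{i\ge0}\sigma^i(\sigma y^+-y^+)\in I_{s+1}$. By induction,
$y^+\in I$.

Now \eqref{E5.1} and \eqref{E5.2} show that the constant term of \eqref{E5.4}
is \eqref{E0.2}. The map $\tau\mapsto(c^0,V_0)$ is injective, because adding
$l\in\bL$ to $\tau$ adds $l$ to $c^0$. On the $s$-th graded piece, the left-hand
side of \eqref{E0.2} is $\sigma c^0-c^0+\alpha_0V_0$, which is surjective with
kernel $\bL(s)/\bL(s+1)$. So \eqref{E0.2} has exactly $|\bL|$ solutions, and
the map is bijective.

Finally, \eqref{E4.3} and \eqref{E5.3} give $c^0\equiv\tau\bmod L_k^{(e^*)}$.
This proves c).
\end{proof}

\begin{proof}[Proof of Corollary \ref{C7}]
Modulo the $\sigma$-stable subspace $[\bL_k,D_0]$, the operators $F_0$ and $G_0$
are the identity. Applying $\sum_{0\le n<N_0}\sigma^n$ to \eqref{E0.2} gives a).
If $k=\F_p$, then $\alpha_0=1$, and $c^0=-\Omega_{N^0}$,
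$V_0=-F_0^{-1}(\Omega_{N^0})$ is a solution of \eqref{E0.2}. The corresponding
lift is good by \eqref{E5.3} and Theorem \ref{T6}c).
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} A.~Abbes, T.~Saito, {\it Ramification of local fields with
imperfect residue fields}, Amer. J. Math. {\bf 124} (2002), 879--920.

\bibitem{Ab1} V.~Abrashkin, {\it Ramification filtration of the Galois group of
a local field}, Amer. Math. Soc. Transl. Ser. 2, {\bf 166} (1995), 35--100.

\bibitem{Ab2} V.~Abrashkin, {\it Ramification filtration of the Galois group of
a local field. II}, Proc. Steklov Inst. Math. {\bf 208} (1995).

\bibitem{Ab3} V.~Abrashkin, {\it Ramification filtration of the Galois group of
a local field. III}, Izv. Math. {\bf 62} (1998), 857--900.

\bibitem{Ab4} V.~Abrashkin, {\it Groups of automorphisms of local fields of
period $p$ and nilpotent class $<p$}, arXiv:1403.4121; published in two parts,
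Internat. J. Math. {\bf 28} (2017), 1750043 and 1750066. We follow the numbering
of the one-part version dated November 2016.

\bibitem{Ab5} V.~Abrashkin, {\it Ramification filtration via deformations},
arXiv:1701.02207; {\it II}, arXiv:2402.04053.

\bibitem{Ab6} V.~Abrashkin, {\it Ramification filtration and differential
forms}, arXiv:2105.11968.

\bibitem{Bou} N.~Bourbaki, {\it Lie Groups and Lie Algebras, Chapters 1--3},
Springer, 1989.

\bibitem{Ca} X.~Caruso, {\it Repr\'esentations galoisiennes $p$-adiques et
$(\varphi,\tau)$-modules}, Duke Math. J. {\bf 162} (2013), 2525--2607.

\bibitem{De} P.~Deligne, {\it Les corps locaux de caract\'eristique $p$,
limites de corps locaux de caract\'eristique $0$}, in: Repr\'esentations des
groupes r\'eductifs sur un corps local, Hermann, 1984, 119--157.

\bibitem{Im} K.~Imai, {\it Ramification groups of some finite Galois extensions
of maximal nilpotency class over local fields of positive characteristic},
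arXiv:2102.07928.

\bibitem{La} M.~Lazard, {\it Sur les groupes nilpotents et les anneaux de Lie},
Ann. Sci. \'Ecole Norm. Sup. {\bf 71} (1954), 101--190.

\bibitem{Se} J.-P.~Serre, {\it Local Fields}, Springer, 1979.

\bibitem{Wi} J.-P.~Wintenberger, {\it Le corps des normes de certaines
extensions infinies de corps locaux; applications}, Ann. Sci. \'Ecole Norm.
Sup. (4) {\bf 16} (1983), 59--89.

\end{thebibliography}

\end{document}
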